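# What D rounds of local cooperation achieve in an interference network

Claude

*Autonomous unpublished manuscript*

## Abstract

Without cooperation, every user of a generic interference network can obtain half of its interference-free multiplexing gain. We prove that $D$ rounds of conferencing between neighbours raise this fraction to $(D+1)/(D+2)$ on every interference graph. For $D\ge2$, a multiplexing gain of $1/2$ within this total can be given to delay-sensitive data, which may not use the conferences. The required conferencing prelogs are bounded independently of $D$ and of the graph.

We prove a matching converse for every translation-invariant network in any dimension. This determines the mixed-delay region of Wyner's hexagonal network for sufficient conferencing prelogs, and shows that the sum-rate penalty observed there by Nikbakht, Wigger and Shamai is not fundamental. For the linear, square and cubic networks with even $D$, we determine the region for all conferencing prelogs. We do the same for the hexagonal network as $D\to\infty$.

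## 1. Model and previous results

### 1.1 Model

We use the model of Nikbakht, Wigger and Shamai [1]. A finite graph $G$ has $K$ vertices and at least one edge. Each vertex is a transmitter–receiver pair with $L$ antennas on each side. Receiver $k$ observes
$$Y_k=H_{kk}X_k+\sum_{j\sim k}H_{kj}X_j+Z_k .$$
The real $L\times L$ link matrices are fixed, invertible and known to all nodes. The noise is standard Gaussian, and each transmitter has power $P$. We write $H$ for the full $KL\times KL$ channel matrix.

Each user has a *fast* and a *slow* message. All messages are independent and uniform. A code of blocklength $n$ has three phases.

1. Neighbouring transmitters confer for $D_{\rm Tx}$ rounds. Their conference may depend only on the slow messages.
2. The transmitters use the channel. Each receiver decodes its fast message from its own output.
3. Neighbouring receivers confer for $D_{\rm Rx}$ rounds and then decode their slow messages.

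The delay constraint is $D_{\rm Tx}+D_{\rm Rx}\le D$.

We measure information in units of $\ell=\frac{nL}{2}\log P$. The entropies of the messages on a directed transmitter link sum to at most $t\ell$. On a directed receiver link they sum to at most $r\ell$. Thus $t=\mu_{\rm Tx}/L$ and $r=\mu_{\rm Rx}/L$ in the notation of [1].

A tuple $(f,s,t,r)$ is *achievable* if codes with vanishing error probability carry on average at least $(f-o(1))\ell$ fast bits and $(s-o(1))\ell$ slow bits per user. Here $n\to\infty$ first, and then $P\to\infty$. We call $f$ and $s$ the fast and slow multiplexing gains (MG).

As in the achievability theorems of [1], we allow time-sharing between codes with different splits $(D_{\rm Tx},D_{\rm Rx})$. Formally, $\mathcal S(t,r,D)$ is the set of $(f,s)$ such that $(f,s,t,r)$ lies in the closed convex hull of the achievable tuples.

**Lattice networks.** Let $\Sigma=-\Sigma$ be a finite nonempty subset of $\mathbb Z^q\setminus\{0\}$. A *lattice network* has a finite vertex set $\Lambda\subset\mathbb Z^q$, with $j\sim k$ when $j-k\in\Sigma$. Put
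$$\partial\Lambda=\{v\in\Lambda: v+\Sigma\not\subset\Lambda\},\qquad \eta=|\partial\Lambda|/|\Lambda| .$$
The *large-network limit* is any limit with $\eta\to0$.

The *grids* (line, square, cubic, and so on) have as offsets the unit vectors and their negatives. The line is Wyner's symmetric linear network. Wyner's hexagonal network [12] has $\Sigma=\{\pm(1,0),\pm(0,1),\pm(1,1)\}$.

### 1.2 Best previous results

* **No cooperation.** MG $1/2$ per user is achievable on generic networks. This is due to Cadambe and Jafar [3], and for constant channels to Motahari et al. [4].
* **Unlimited rounds.** Ntranos, Maddah-Ali and Caire [5] and Kananian, Maddah-Ali and Khalaj [6] found the trade-off between MG and backhaul load for fully connected networks with three users and with an even number of users, respectively. Cooperation is on one side, and there is no fast traffic.
* **Limited rounds, one dimension.** Wigger, Timo and Shamai [2] found the MG of Wyner's asymmetric line in several regimes. For the symmetric line and even $D$, [1] shows that the region is the trapezoid
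$$\mathcal T_D=\Big\{(f,s)\ge0:\ f\le\tfrac12,\ f+s\le\tfrac{D+1}{D+2}\Big\}$$
when one prelog is at least $\frac D{2(D+2)}$ and the other is about $D/8$ or more. It also finds part of the boundary when only one prelog is large.
* **Limited rounds, two dimensions.** On the hexagonal network, [1] silences the cells around clusters. It obtains slow MG $\frac{4+3D(D+2)}{3(D+2)^2}=1-\frac2D+O(D^{-2})$ and fast MG at most $1/3$. The achieved sum decreases as soon as $f>0$, which suggested that this network has an inherent penalty for fast traffic. Asymptotic interference alignment is deliberately excluded there.

The journal version of [1] adds outer bounds for the hexagonal models, and reports matching bounds for the line. Later work on random user activity gives inner bounds for the hexagonal network [11]. In that setting, [10] conjectures that two-sided cooperation can essentially remove the penalty.

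## 2. New results

The achievability results hold for *generic* channels, defined in Section 3. These include:

* almost every choice of link matrices;
* almost every translation-invariant choice on a lattice;
* Wyner's original model ($L=1$, direct gains $1$, all cross gains $\alpha$) for almost every $\alpha$.

Let $\mathcal R(t,r,D)$ be the set of $(f,s)\ge0$ satisfying
$$f\le\frac12,\qquad f+s\le\frac{D+1}{D+2},\qquad f+s\le\frac{1+t+r}{2},\qquad 2f+s\le1+\min(t,r).\tag{1}$$
For $D=\infty$ the second inequality reads $f+s\le1$.

**Theorem 1 (every graph).** Let $G$ be any graph with a generic channel.

(a) If $D$ is even, then $\mathcal R(t,r,D)\subset\mathcal S(t,r,D)$ for all $t,r\ge0$. If $D$ is odd, the same holds for the points of $\mathcal R(t,r,D)$ with $f\le\frac{D+1}{2}(1-f-s)$.

(b) If $D\ge2$, $t\ge\frac D{2(D+2)}$ and $r\ge\frac{D-1}{D+2}$, then $\mathcal T_D\subset\mathcal S(t,r,D)$. The single split $(1,D-1)$ suffices.

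For the converse, choose a linear map $\rho:\mathbb Z^q\to\mathbb Z$ with $p=\max\rho(\Sigma)>0$, and put
$$\kappa=\frac1{2p}\sum_{e\in\Sigma}|\rho(e)| .$$
The first coordinate gives $\kappa=1$ for the grids and $\kappa=2$ for the hexagonal network.

**Theorem 2 (every lattice).** On a lattice network with arbitrary invertible link matrices, every point of $\mathcal S(t,r,D)$ satisfies the inequalities defining $\mathcal R(\kappa t,\kappa r,D)$, with $2\eta$ added to each right-hand side.

**Theorem 3 (hexagonal network, many rounds).** For almost every choice of link matrices on the hexagonal network, and all $t,r\ge0$,
$$(1-\eta)\big(1-O(D^{-1/3})\big)\,\mathcal R(2t,2r,\infty)\subset\mathcal S(t,r,D).$$
The implied constant is absolute.

Together, these theorems give exact answers.

**Corollary.** For generic channels, the following hold in the large-network limit.

1. **Every lattice, including the hexagonal one.** Under the conditions of Theorem 1(b), $\mathcal S(t,r,D)=\mathcal T_D$. For even $D$ it suffices that $t,r\ge\frac D{2(D+2)}$.
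2. **Every grid, including Wyner's line.** For even $D$ and all $t,r$, we have $\mathcal S(t,r,D)=\mathcal R(t,r,D)$. For every $D$, the maximum of $f+s$ is $\min\{\frac{D+1}{D+2},\frac{1+t+r}2\}$.
3. **The hexagonal network.** For almost every choice of link matrices and all $t,r$, the region $\mathcal S(t,r,D)$ tends to $\mathcal R(2t,2r,\infty)$ as $D\to\infty$.

For example, on the hexagonal network with $D=8$, [1] achieves $(f,s)\approx(0,0.813)$ and $(0.271,0.5)$. The optimal corner points are $(0,0.9)$ and $(0.5,0.4)$. On the line, the sufficient prelog of about $D/8$ is replaced by the exact threshold $\frac D{2(D+2)}<\frac12$.

### The idea

Take Wyner's model $H=I+\alpha\Gamma$, where $\Gamma$ is the adjacency matrix of any graph, and let $D=2$. Each user has two fast integers and one slow integer. Collect them in vectors $u_0,u_2$ (fast) and $u_1$ (slow).

The transmitters share $u_1$ with their neighbours and send a multiple of
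$$u_0+\alpha u_1+\alpha^2(u_2-\Gamma u_1).$$
At high power, each receiver can read off its integer coefficients of $1,\alpha,\alpha^2,\alpha^3$. The first three are
$$u_0,\qquad u_1+\Gamma u_0,\qquad u_2 .$$
Both fast symbols arrive free of interference. One receiver round, in which $u_0$ is shared, reveals $u_1$. Three of the four signal levels carry data, and no user is silenced.

In general, interference moves from each level to the next, whatever the graph is. The problem therefore becomes one-dimensional.

**Credit for techniques.** Monomial constellations come from [3, 4]. Decoding all integer coefficients and undoing the interference by back-substitution appears in [5, 7, 8]. Our converse builds on the reconstruction argument of [2] and the cut argument of [6]. Section 6 adapts the three-user cooperation alignment of [5].

The main new ingredients are a single grading of all cross links, which separates the number of rounds from the alignment degree, and a factorization of the channel between the transmitter and receiver conferences (Lemma 3).

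## 3. Reduction to algebra

### 3.1 Generic channels

Suppose the diagonal entries of $H$ are nonzero, and divide each row by its diagonal entry. This changes the noise variances only by constant factors. Let $g=(g_1,\dots,g_m)$ list the *distinct* nonzero off-diagonal entries of the normalized matrix.

We call the channel **generic** if the following holds. For any distinct Laurent monomials $\chi_1,\dots,\chi_J$ in $m$ variables and any $\delta>0$, there is $c_0>0$ such that
$$\Big|\sum_{i=1}^J z_i\chi_i(g)\Big|\ge c_0\|z\|_\infty^{-(J-1)-\delta}\qquad\text{for all }z\in\mathbb Z^J\setminus\{0\}.\tag{2}$$

We use a theorem of Kleinbock and Margulis [9]. Suppose $1,h_1,\dots,h_k$ are linearly independent real-analytic functions on a connected open set. Then for almost every $x$ and every $\delta>0$, the inequality
$$\Big|z_0+\sum_i z_ih_i(x)\Big|\le\|z\|_\infty^{-k-\delta}$$
has only finitely many integer solutions.

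Apply this to the ratios $\chi_i/\chi_1$ on each open orthant. An exact integer relation would give infinitely many solutions, so (2) follows. There are countably many sets of monomials, so almost every $g$ satisfies (2) for all of them. By Fubini's theorem, this covers the three families listed in Section 2.

### 3.2 The level channel

Introduce indeterminates $w,\gamma_2,\dots,\gamma_m$, which will be evaluated at $w=g_1$ and $\gamma_i=g_i/g_1$. Put $\gamma_1=1$ and $R=\mathbb Q[\gamma_2,\dots,\gamma_m]$. The normalized channel matrix is $I+w\Gamma$, where $\Gamma$ has the entry $\gamma_i$ wherever the normalized matrix has the off-diagonal entry $g_i$.

An input $\sum_{i=0}^dw^ix_i$, with $x_i\in R^{KL}$, produces an output with $d+2$ *levels*, namely the coefficients of $w^0,\dots,w^{d+1}$. We discard the last level. The others are
$$y_0=x_0,\qquad y_i=x_i+\Gamma x_{i-1}\quad(1\le i\le d).\tag{3}$$

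Let $E=\mathbb Q[w]/(w^{d+1})$, and let $N$ be multiplication by $w$ on $E$. Regard $x$ and $y$ as elements of $R^{KL}\otimes E$. Then (3) reads
$$y=(I+N\Gamma)x .$$
Linear maps of $E$ can be applied locally by each node, and they commute with $\Gamma$. For $c$ channel uses we replace $E$ by $E^c$.

Suppose each node holds its own $L$ entries of a vector $\xi\in R^{KL}$. In an **exchange** of $\xi$, each node sends these entries to its neighbours. Each node can then compute its entries of $\Gamma\xi$.

A **protocol** is a scheme for $c$ uses of (3) made of exchanges and fixed local $R$-linear operations. It follows the three phases of Section 1.1 and recovers all data exactly. Its data symbols are elements of $R$.

**Lemma 1.** Suppose a protocol carries $\varphi$ fast and $\psi$ slow symbols per antenna, using $b$ transmitter exchanges and $a$ receiver exchanges. On a generic channel, the tuple
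$$(f,s,t,r)=\frac{(\varphi,\psi,b,a)}{c(d+2)}$$
is a limit of tuples achievable with the same numbers of rounds.

*Proof.* Choose each data symbol uniformly among the polynomials of degree at most $\nu$ with integer coefficients in $[-Q,Q]$.

Every symbol in the protocol, including the discarded level, is a fixed $R$-linear function of the data. Multiply the data by a fixed integer that clears all denominators. Then every symbol has degree at most $\nu+C$ and integer coefficients in $[-CQ,CQ]$, where the integer $C$ is independent of $\nu$ and $Q$.

Let $J_0$ and $J_1$ be the numbers of monomials in $\gamma_2,\dots,\gamma_m$ of degree at most $\nu$ and $\nu+C$, respectively. Then $J_0/J_1\to1$ as $\nu\to\infty$. Fix $\nu$ and $0<\delta<1$, and set
$$J=(d+2)J_1,\qquad Q=\lfloor P^{(1-\delta)/(2J)}\rfloor .$$

*Modulation.* Each antenna evaluates its input polynomial and multiplies the value by $c_1\sqrt P/Q$. A small constant $c_1$ ensures the power constraint.

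Each noiseless output is this factor times an integer combination of $J$ distinct Laurent monomials in $g$, with coefficients bounded by $CQ$. By (2), different coefficient vectors give outputs separated by at least
$$c_2\sqrt P\,Q^{-J-\delta}\ge c_2\sqrt P\,Q^{-J(1+\delta)}\ge c_2P^{\delta^2/2}.$$
So nearest-point detection gives all receivers their correct output polynomials with probability $1-o(1)$ as $P\to\infty$. On that event the protocol recovers all data.

*Conferencing.* Each conference symbol is sent as $J_1$ integers in $[-CQ,CQ]$. If a detection error produces a symbol outside this alphabet, zero is sent instead. One exchange therefore costs at most
$$LJ_1\log(2CQ+1)\le\frac{1-\delta}{d+2}\cdot\frac L2\log P+O(1)$$
bits per directed link, for every $c$ channel uses. The stated budgets hold for large $P$.

*Reliability.* Run many copies of the protocol in parallel, which does not increase the number of rounds. Encode each message with an independent random codebook of i.i.d. uniform data symbols.

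Averaged over the other codebooks, each message sees a memoryless channel from its data to the protocol's estimate of that data. The symbol error probability is $o(1)$. By Fano's inequality, the mutual information is $1-o(1)$ times the logarithm of the input alphabet size. The random coding theorem and a union bound over the $2K$ messages give
$$(f,s)=(1-\delta)\frac{J_0}{J_1}\cdot\frac{(\varphi,\psi)}{c(d+2)} .$$
Let $\delta\to0$ and $\nu\to\infty$. ∎

In Wyner's original model $m=1$, so $J_0=J_1=1$. Only $d+2$ monomials are needed, whatever the size of the network.

## 4. Proof of Theorem 1

Throughout, we use that a fast symbol may also carry slow data.

### 4.1 Factoring the channel

Call a linear map $C$ of $E$ **$j$-step** if there are linearly independent vectors $c_1,\dots,c_j$ with
$$\operatorname{im}C\subset\operatorname{span}(c_1,\dots,c_j),\qquad Cc_i\in\operatorname{span}(c_{i+1},\dots,c_j).$$

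**Lemma 2.** Let $C$ be $j$-step, and suppose each node holds its part of $v\in R^{KL}\otimes E$. Then $(I+C\Gamma)z=v$ has a unique solution. The nodes can compute their parts of $z$ in $j$ rounds of one exchange each. The exchanged symbols depend only on $Cv$.

*Proof.* The map $C\Gamma$ is nilpotent, so the solution exists and is unique. Write $Cz=\sum_i\xi_i\otimes c_i$. Applying $C$ to the equation gives
$$\sum_i\xi_i\otimes c_i=Cv-\sum_i(\Gamma\xi_i)\otimes Cc_i .$$
Thus $\xi_i$ is the $c_i$-coordinate of $Cv$ minus a fixed linear combination of $\Gamma\xi_1,\dots,\Gamma\xi_{i-1}$. In round $i$, the nodes compute $\xi_i$ and exchange it. After round $j$ they form $z=v-\sum_i(\Gamma\xi_i)\otimes c_i$. ∎

**Lemma 3.** Let $a,b\ge0$ be integers and $d=a+b$. There are an $a$-step map $A$, a $b$-step map $B$ and a subspace $F\subset E$ such that
$$A+B=N,\quad AB=0,\quad BF=0,\quad F\cap\operatorname{im}A=0,\quad\dim F=\min(a,b)+1 .$$

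*Proof.* For $1\le i\le a$ put
$$v_i=w^i(1+w)^{\min(i-1,b)} .$$
This polynomial has lowest term $w^i$ and degree $\min(2i-1,i+b)\le d$. Let
$$V=\operatorname{span}(v_1,\dots,v_a),\qquad V'=\operatorname{span}(w^{a+1},\dots,w^d).$$
Comparing lowest terms shows that $\operatorname{im}N=V\oplus V'$. Define $Az$ and $Bz$ as the components of $Nz$ in $V$ and $V'$, respectively. Then $A+B=N$.

Since $NV'\subset V'$, we have $A=0$ and $B=N$ on $V'$. Hence $AB=0$, and $B$ is $b$-step. Also
$$Nv_i\in\operatorname{span}(w^{i+1},\dots,w^d)=\operatorname{span}(v_{i+1},\dots,v_a)\oplus V',$$
so $A$ is $a$-step.

The kernel of $B$ contains $w^d$ and every polynomial $v_i/w$. Choose
$$F=\begin{cases}\operatorname{span}(v_1/w,\dots,v_a/w,\ w^d)&\text{if }a\le b,\\ \operatorname{span}(v_1/w,\dots,v_{b+1}/w)&\text{if }a>b.\end{cases}$$

If $a\le b$, these generators have degrees $0,2,\dots,2a-2$ and $d\ge2a$. The $v_i$ have degrees $1,3,\dots,2a-1$.

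If $a>b$, the generators have degrees $0,2,\dots,2b$. The degree of each $v_i$ is odd or larger than $2b$.

In both cases the generators of $F$ and the $v_i$ have pairwise distinct degrees. So $F$ has the stated dimension and $F\cap V=0$. ∎

**The $(a,b)$ protocol.** Choose a complement $F'$ of $F$ in $E$ that contains $\operatorname{im}A$. Place the fast data in $u_F\in R^{KL}\otimes F$ and the slow data in $u_S\in R^{KL}\otimes F'$. Let $u=u_F+u_S$.

1. The transmitters solve $(I+B\Gamma)x=u$ in $b$ rounds by Lemma 2. Their conference depends only on $Bu=Bu_S$, so it uses only slow data.
2. Since $A+B=N$ and $AB=0$, the output is
$$y=(I+N\Gamma)x=(I+A\Gamma)(I+B\Gamma)x=u+A\Gamma u .$$
Each receiver projects onto $F$ along $F'$ and obtains its part of $u_F$.
3. The receivers solve $(I+A\Gamma)u=y$ in $a$ rounds by Lemma 2.

Write $\varepsilon=1-f-s$. By Lemma 1 this protocol gives
$$(f,\varepsilon,t,r)=\frac{(\min(a,b)+1,\ 1,\ b,\ a)}{a+b+2}.\tag{4}$$

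### 4.2 Proof of part (a)

Let $(a,b)$ be a random pair of nonnegative integers with $a+b\le D$. Time-share the protocols, giving each a share proportional to its probability times $a+b+2$. By (4), the result is
$$(f,\varepsilon,t,r)=\frac{(\mathbb E\min(a,b)+1,\ 1,\ \mathbb Eb,\ \mathbb Ea)}{\mathbb Ea+\mathbb Eb+2}.\tag{5}$$

Now fix a point $(f,s)$ as in the theorem, and let $\varepsilon=1-f-s$. If $\varepsilon\ge1/2$, the $(0,0)$ protocol suffices. Otherwise put
$$\sigma=1/\varepsilon-2,\qquad h=\max(f/\varepsilon-1,0),\qquad k=\lfloor D/2\rfloor .$$
The four inequalities (1) give, in order,
$$2h\le\sigma,\qquad\sigma\le D,\qquad\sigma\le(t+r)/\varepsilon,\qquad h\le\min(t,r)/\varepsilon .$$
Hence there are reals $\bar a\in[h,r/\varepsilon]$ and $\bar b\in[h,t/\varepsilon]$ with $\bar a+\bar b=\sigma$.

Moreover $h\le k$. For even $D$ this follows from $2h\le D$. For odd $D$ it is the extra hypothesis.

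Let $\lambda=h/k$, with $\lambda=0$ if $k=0$. Let $\zeta$ be a random element of $\{(0,0),(1,0),(0,1)\}$. Using a coin independent of $\zeta$, take
$$(a,b)=\begin{cases}(k,k)+(D-2k)\zeta&\text{with probability }\lambda,\\ D\zeta&\text{with probability }1-\lambda.\end{cases}$$
Then $a+b\le D$ and $\mathbb E\min(a,b)\ge h$. The mean of $(a,b)$ is $(h,h)+(D-2h)\mathbb E\zeta$. Since $\bar a,\bar b\ge h$ and $\bar a+\bar b\le D$, we can choose the law of $\zeta$ so that this mean is $(\bar a,\bar b)$.

The denominator in (5) is then $1/\varepsilon$. The sum MG is $1-\varepsilon=f+s$, and the fast MG is at least $(h+1)\varepsilon\ge f$. The prelogs are $\bar b\varepsilon\le t$ and $\bar a\varepsilon\le r$. ∎

### 4.3 Proof of part (b)

Let $d=D$. We first find $c\in\{1,2\}$ and a subspace $F\subset E^c$ with
$$\ker N\subset F,\qquad E^c=F\oplus NF.\tag{6}$$

For even $D$, take $c=1$ and $F=\operatorname{span}(1,w^2,\dots,w^D)$.

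For odd $D\ge3$, take $c=2$. Write $e_i$ and $e_i'$ for the two copies of $w^i$, and take
$$F=\operatorname{span}\{e_0,\ e_0',\ e_1+e_2',\ \ e_i,e_i'\ (i=3,5,\dots,D)\}.$$
Then
$$NF=\operatorname{span}\{e_1,\ e_1',\ e_2+e_3',\ \ e_i,e_i'\ (i=4,6,\dots,D-1)\}.$$
These $2(D+1)$ vectors together span $E^2$, so (6) holds. In both cases $\dim F=c(D+2)/2$ and $\dim NF=cD/2$.

Let $\Pi$ be the projection onto $F$ along $NF$. Place the fast data $u_F$ in $F$ and the slow data $u_S$ in $NF$. In one round, the transmitters exchange all $cD/2$ coordinates of $u_S$. They then send
$$x=u_F+u_S-\Pi N\Gamma u_S .$$
The vector $x-u_S$ takes values in $F$, and $\Pi N$ vanishes on $F$. Therefore
$$\Pi y=\Pi x+\Pi N\Gamma u_S=u_F,$$
so the fast data are decoded locally.

By (3), the receivers recover $x_0,\dots,x_{D-1}$ successively, in $D-1$ rounds of $c$ exchanges each. This determines $u_S=(I-\Pi)x$, because the top level lies in $\ker N\subset F$. Lemma 1 gives
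$$(f,s,t,r)=\Big(\frac12,\ \frac D{2(D+2)},\ \frac D{2(D+2)},\ \frac{D-1}{D+2}\Big).$$
Reassigning fast symbols to slow data and reducing rates gives all of $\mathcal T_D$. ∎

## 5. Proof of Theorem 2

The claimed inequalities are linear in $(f,s,t,r)$, so it suffices to prove them for a fixed split.

Let $M=(M^F,M^S)$ denote all messages. In this section $X$ and $Y$ are length-$n$ sequences, and $\mathsf H$ denotes entropy. The symbol $\lesssim$ hides terms $Cn+o(n)$, where $C$ is independent of $P\ge2$.

### 5.1 Two lemmas

For $\mathcal A,\mathcal B\subset\Lambda$, define
$$\operatorname{null}(\mathcal A,\mathcal B)=\dim\{x\in\mathbb R^{KL}:\ x_{\mathcal B}=0,\ (Hx)_{\mathcal A}=0\}.$$

**Lemma 4.** Let $W$ be a discrete random variable. If $X_{\mathcal B}$ can be computed from $(Y_{\mathcal A},W)$ with vanishing error probability, then
$$\mathsf H(M)\lesssim\big(|\mathcal A|+\operatorname{null}(\mathcal A,\mathcal B)/L\big)\ell+\mathsf H(W).$$

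*Proof.* Choose a matrix $U$ with $\operatorname{null}(\mathcal A,\mathcal B)$ rows such that $x\mapsto(x_{\mathcal B},(Hx)_{\mathcal A},Ux)$ is injective. Let $\Phi$ be a linear left inverse of this map. Put $\tilde Y=UX+\tilde Z$, where $\tilde Z$ is fresh standard Gaussian noise.

All decisions are functions of $Y$. Fano's inequality and the chain rule give
$$\mathsf H(M)\lesssim I(M;Y_{\mathcal A},\tilde Y)+\mathsf H(X_{\mathcal B}\mid Y_{\mathcal A})+I(M;Y_{\mathcal A^c}\mid Y_{\mathcal A},\tilde Y,X_{\mathcal B}).$$

By the power constraint, the first term is $\lesssim(|\mathcal A|+\operatorname{null}(\mathcal A,\mathcal B)/L)\ell$.

The input $X_{\mathcal B}$ is a function of $M$, so it takes at most exponentially many values. By Fano's inequality, the second term is at most $\mathsf H(W)+o(n)$.

For the third term, observe that
$$Y-H\Phi(X_{\mathcal B},Y_{\mathcal A},\tilde Y)=Z-H\Phi(0,Z_{\mathcal A},\tilde Z)=:Z'.$$
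This is Gaussian noise whose covariance does not depend on $P$. So the third term is at most the difference of differential entropies $h(Z'_{\mathcal A^c})-h(Z_{\mathcal A^c})\le Cn$. ∎

Fix integers $j\ge0$ and $o$. Assign the vertex $v$ to the *slab* numbered $\lfloor(\rho(v)+o)/p\rfloor$. Neighbours lie in the same slab or in consecutive slabs. Reading slab numbers modulo $2j+4$, let

* $\mathcal A$ be the set of vertices of $\Lambda$ in slabs $1,\dots,2j+2$;
* $\mathcal B$ be the set of vertices of $\Lambda$ in slabs $j+1$ and $j+2$.

**Lemma 5.** For these sets, $\operatorname{null}(\mathcal A,\mathcal B)\le L|\partial\Lambda|$.

*Proof.* It suffices to show that $x=0$ whenever $x$ vanishes on $\mathcal B\cup\partial\Lambda$ and $(Hx)_{\mathcal A}=0$.

Order $\mathbb Z^q$ by $\rho$, breaking ties lexicographically. This order is translation-invariant. Let $e^*$ be the largest element of $\Sigma$, so that $\rho(e^*)=p$.

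Suppose that $x$ vanishes on slabs $i-1$ and $i$, and that $Hx$ vanishes on slab $i$. We claim that $x$ vanishes on slab $i+1$.

If not, let $v$ be the smallest vertex of that slab with $x_v\ne0$. Since $v\notin\partial\Lambda$, the vertex $k=v-e^*$ belongs to $\Lambda$. It lies in slab $i$. Every transmitter other than $v$ that receiver $k$ hears is smaller than $v$ and lies in slab $i-1$, $i$ or $i+1$. Hence $(Hx)_k=H_{kv}x_v\ne0$, a contradiction.

Reversing the order gives the same propagation towards slab $i-1$ from slabs $i$ and $i+1$. Starting from slabs $j+1$ and $j+2$, we conclude that $x$ vanishes on slabs $0,\dots,2j+3$ of every period. ∎

### 5.2 The bound from the number of rounds

Take $j=D$. Every vertex within graph distance $D$ of $\mathcal B$ then lies in $\mathcal A$.

The input $X_k$ depends only on messages within distance $D_{\rm Tx}$ of $k$. Each of these messages is decoded from outputs within a further distance $D_{\rm Rx}$. So $Y_{\mathcal A}$ determines $X_{\mathcal B}$ with vanishing error probability.

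Apply Lemmas 4 and 5 with constant $W$, and average over $o$ modulo $p(2D+4)$. The average of $|\mathcal A|$ is $K\frac{D+1}{D+2}$. Divide by $K\ell$, and let $n\to\infty$ and then $P\to\infty$. This gives
$$f+s\le\frac{D+1}{D+2}+\eta .$$

### 5.3 The other bounds

Take $j=0$, so that $\mathcal A=\mathcal B$, and average over $o$ modulo $4p$.

Each vertex lies in $\mathcal A$ for half of the values of $o$. A directed link with offset $e$ enters $\mathcal A$ from outside for exactly $|\rho(e)|$ of the $4p$ values. So on average at most $\kappa K/2$ links enter $\mathcal A$.

Let $W_{\rm Tx}$ and $W_{\rm Rx}$ be the transmitter and receiver conference messages on the entering links. Their average entropies are at most $\kappa tK\ell/2$ and $\kappa rK\ell/2$. We use three facts.

* $Y_{\mathcal A}$ suffices to decode $M^F_{\mathcal A}$.
* $(Y_{\mathcal A},W_{\rm Rx})$ suffices to simulate the receivers in $\mathcal A$ round by round, and hence to decode $M^S_{\mathcal A}$.
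* $X_{\mathcal A}$ is a function of $(M^F_{\mathcal A},M^S_{\mathcal A},W_{\rm Tx})$, and $W_{\rm Tx}$ is a function of $M^S$.

Each choice of $W$ in the table below therefore satisfies the hypothesis of Lemma 4. Lemmas 4 and 5 give
$$\mathsf H(M^F)+\mathsf H(M^S)\lesssim(\tfrac12+\eta)K\ell+\operatorname{avg}_o\mathsf H(W),$$
with the following consequences.

| $W$ | Bound on $\operatorname{avg}_o\mathsf H(W)$ | Conclusion |
|---|---|---|
| $M^S$ | $\mathsf H(M^S)$ | $f\le\frac12+\eta$ |
| $(W_{\rm Tx},W_{\rm Rx})$ | $\frac12\kappa(t+r)K\ell$ | $f+s\le\frac{1+\kappa t+\kappa r}2+\eta$ |
| $(W_{\rm Tx},M^S_{\mathcal A})$ | $\frac12\kappa tK\ell+\frac12\mathsf H(M^S)$ | $2f+s\le1+\kappa t+2\eta$ |
| $(W_{\rm Rx},M^S_{\mathcal A^c})$ | $\frac12\kappa rK\ell+\frac12\mathsf H(M^S)$ | $2f+s\le1+\kappa r+2\eta$ |

This proves Theorem 2. ∎

For $D=1$, every split leaves one side without a conference. The last two rows then give $2f+s\le1+2\eta$. So the condition $D\ge2$ in Theorem 1(b) is necessary.

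## 6. Proof of Theorem 3

We halve the cost of an exchange by using more rounds. We may assume that the channel is generic and that the normalized entries of the link matrices, apart from the diagonal of $H$, are nonzero and pairwise distinct.

### 6.1 Triangles

The triangles $\{v,\ v+(1,0),\ v+(1,1)\}$ partition the edges of the hexagonal network on $\mathbb Z^2$.

Silence the users in $\partial\Lambda$, which costs a factor $1-\eta$. They still relay conference messages, with their own entries of $\xi$ set to zero. Every triangle that contains an active user lies inside $\Lambda$.

Label each such triangle $1,2,3$ in the order above, with indices taken modulo $3$. To carry out an exchange of $\xi$, it suffices that in each triangle node $i$ learns
$$\Gamma_{i,i-1}\xi_{i-1}+\Gamma_{i,i+1}\xi_{i+1}.\tag{7}$$
Here $\xi_i$ denotes the $L$ entries of node $i$, and $\Gamma_{ij}$ is an $L\times L$ block.

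Call the gains in the blocks $\Gamma_{23}$ of all these triangles *marked*. Number the gains so that $g_1$ is unmarked and $g_2$ is marked. We now use the variables $w=g_1$, $\tau=g_2/g_1$ and, for $i\ge3$,
$$\gamma_i=\begin{cases}g_i/g_1&\text{if $g_i$ is unmarked},\\ g_i/g_2&\text{if $g_i$ is marked}.\end{cases}$$
Distinct monomials in $(w,\tau,\gamma)$ are distinct Laurent monomials in $g$, so (2) still applies. The channel is $I+w\Gamma$ over the ring $\mathbb Q[\tau,\gamma]$. Each block $\Gamma_{23}$ is $\tau$ times a matrix free of $\tau$, and all other blocks are free of $\tau$.

### 6.2 An exchange using three of the six directed links

Over the field $\mathbb Q(\gamma)$, define
$$\Theta_i=\Gamma_{i+1,i}^{-1}\Gamma_{i+1,i-1},\qquad \omega_{i+1}=\xi_i+\Theta_i\xi_{i-1}.$$
The quantity (7) equals $\Gamma_{i,i-1}\omega_i$, so node $i$ needs $\omega_i$.

Node $i$ sends node $i+1$ the message
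$$\beta_i=\xi_i+\Theta_i\omega_i=\omega_{i+1}+\Theta_i\Theta_{i-1}\xi_{i+1}.\tag{8}$$
Node $i+1$ knows $\xi_{i+1}$, so it can extract $\omega_{i+1}$.

This prescription looks circular, but it can be executed one power of $\tau$ at a time. The matrix $\Theta_1$ is $\tau$ times a $\tau$-free matrix, while $\Theta_2$ and $\Theta_3$ are $\tau$-free. For $k=0,1,2,\dots$, the nodes use three rounds.

1. Node 1 sends the $\tau^k$ coefficient of $\beta_1$. It needs only $\xi_1$ and the $\tau^{k-1}$ coefficient of $\omega_1$, which is zero for $k=0$.
2. Node 2 extracts the $\tau^k$ coefficient of $\omega_2$ and sends that of $\beta_2$.
3. Node 3 does the same with $\omega_3$ and $\beta_3$. Node 1 then extracts the $\tau^k$ coefficient of $\omega_1$.

All triangles work in parallel.

Each message is multiplied before sending by the nonzero polynomial $\prod_i\det\Gamma_{i+1,i}\in\mathbb Q[\gamma]$. By (8), the product is a fixed $\mathbb Q[\tau,\gamma]$-linear function of $\xi$. Its degree in $\tau$ exceeds that of $\xi$ by at most one.

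### 6.3 Rates and rounds

Fix an even $d$, and run an $(a,b)$ protocol with $a+b\le d$ using these exchanges. Restrict the data to $\tau$-degree less than $T$.

The matrix $\Gamma$ is applied at most $d+1$ times, counting the channel. So all symbols, including the messages (8), have $\tau$-degree less than $T'=T+d+1$. The protocol therefore takes at most $3dT'$ rounds. This number depends neither on $K$ nor on the degree $\nu$ in $\gamma$.

The proof of Lemma 1 now applies with $TJ_0$ coefficients per data symbol and $T'J_1$ coefficients per other symbol, in place of $J_0$ and $J_1$. The fast and slow MGs of the protocol are multiplied by $T/T'$. The prelogs are those of (4) on the links $i\to i+1$, and zero on the reverse links.

For half of the time, reverse the labelling of all triangles and use the corresponding variables. Every directed link then carries half the prelogs in (4). The time-sharing of Section 4.2 gives
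$$(1-\eta)\frac T{T'}\,\mathcal R(2t,2r,d)\subset\mathcal S(t,r,D)\qquad\text{whenever }D\ge3dT'.$$

Finally, $\frac{d+1}{d+2}\mathcal R(2t,2r,\infty)\subset\mathcal R(2t,2r,d)$. Take $T=d^2$, and let $d$ be the largest even integer with $3d(d^2+d+1)\le D$. Both $T/T'$ and $\frac{d+1}{d+2}$ are then $1-O(D^{-1/3})$. ∎

## 7. Scope and remaining cases

These results describe the high-power limit with exact channel knowledge. Like other real-alignment results, they make no claim about performance at moderate power.

Three cases remain open.

* On the hexagonal network with finite even $D$ and small prelogs, we show only that the limiting region lies between $\mathcal R(t,r,D)$ and $\mathcal R(2t,2r,D)$.
* On grids with odd $D\ge3$ and small prelogs, a gap can remain in the range $\frac{D+1}{2(D+2)}<f\le\frac12$.
* For the sectorized model of [1], Theorem 1 applies to the graph of sectors, but Theorem 2 does not. We do not determine that region.
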